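\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{corABC}[thmABC]{Corollary}
\newtheorem*{prob*}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qun}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcZ}{\mathcal{Z}}
\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Cen}{C}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Large derived length and few class sizes]{Finite $p$-groups with
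large derived length and few conjugacy class sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the derived length of a finite soluble group is not bounded
logarithmically in the number of its conjugacy class sizes. For every
$d\geq 2$ and every prime $p>3^{d-1}$ we construct a finite $p$-group of
derived length at least $d$ with at most $5d^2$ class sizes. Thus Keller's
logarithmic bound for the quotient by the Fitting subgroup does not extend
to the whole group.

The construction uses a group of generic triangular polynomial
automorphisms, twisted by the Frobenius map. A dimension estimate for word
maps shows that the non-trivial elements of this group have at most $d$
Jordan types on each space of homogeneous polynomials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
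For a finite group $G$, let $\cs(G)$ be the set of sizes of its conjugacy
classes and $\cd(G)$ the set of degrees of its irreducible complex
characters. If $G$ is soluble, we write $\dl(G)$ for its derived length.

Taketa's theorem gives $\dl(G)\leq|\cd(G)|$ for monomial groups, and hence
for $p$-groups. It is conjectured that much more is true, namely that
$\dl(G)$ is bounded logarithmically in $|\cd(G)|$ for all soluble groups.
See \cite{Ke03} for a survey, and \cite{Ke26} for a recent proof in the
case of normally monomial $p$-groups of maximal class.

The parallel theory for class sizes begins with It\^o \cite{It53}, who
proved that a group with two class sizes is nilpotent. By a theorem of
Ishikawa \cite{Is02}, its class is at most $3$. The general problem of
bounding $\dl(G)$ in terms of $|\cs(G)|$ is Question~1 in the survey of
Camina and Camina \cite{CaCa11}, and the results reported there point
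towards a logarithmic answer. For soluble groups with abelian Sylow
subgroups, Marshall \cite{Ma96} showed that a bound exists, and Keller
found one which is smaller than logarithmic; cf.\ \cite{Ke03}. For an
arbitrary finite soluble group $G$, with Fitting subgroup $\Fit(G)$, Keller
\cite{Ke06} proved that
\begin{equation}\label{equ:keller}
  \dl(G/\Fit(G))\leq 24\log_2|\cs(G)|+364 .
\end{equation}
This inequality says nothing about nilpotent groups. It therefore leaves
open the analogue, for class sizes, of the logarithmic conjecture on
character degrees.

\begin{prob*}
Are there constants $C_1,C_2$ such that
$\dl(G)\leq C_1\log|\cs(G)|+C_2$ for every finite soluble group $G$?
\end{prob*}

The standard examples are consistent with such a bound. For instance, the
group of unitriangular $n\times n$ matrices over $\Fp$ has derived length
$\lceil\log_2n\rceil$, and its order alone shows that it has at most
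$\binom n2$ class sizes. An argument of this kind cannot go further, because
a $p$-group of derived length $d$ has order at least $p^{2^{d-1}}$. We know
of no earlier family in which the derived length grows faster than a
constant multiple of $\log|\cs(G)|$.

\subsection{Main results}
Our first theorem solves the problem in the negative.

\begin{thmABC}\label{thm:main}
Let $d\geq2$ be an integer and let $p>3^{d-1}$ be a prime. There exists a
finite $p$-group $G$ such that
$$
  \dl(G)\geq d\qquad\text{and}\qquad
  |\cs(G)|\leq\frac{5d^2+5d+6}{2}\leq 5d^2 .
$$
\end{thmABC}

Taking $d=\lfloor\sqrt{n/5}\rfloor$, we obtain

\begin{corABC}\label{cor:main}
For every $n\geq20$ there is a finite nilpotent group with at most $n$
class sizes and derived length at least $\lfloor\sqrt{n/5}\rfloor$. In
particular, no inequality $\dl(G)\leq f(|\cs(G)|)$ with $f(n)=o(\sqrt n)$
holds for all finite nilpotent groups.
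\end{corABC}

The groups in Theorem~\ref{thm:main} are built from a linear action in
which the fixed spaces of group elements and the stabilisers of vectors are
controlled simultaneously.

\begin{thmABC}\label{thm:module}
Let $d\geq2$ and let $p>3^{d-1}$ be a prime. There exist a finite group $Q$
of exponent $p$ and derived length $d$, a normal series
$Q=N_1>N_2>\dots>N_{d+1}=1$ and a finite faithful $\Fp Q$-module $X$ with
the following properties.
\begin{enumerate}
\item For each $j\in\{1,\dots,d\}$, all elements of $N_j\setminus N_{j+1}$
have the same Jordan normal form on $X$.
\item If $v\in X$ is not fixed by $Q$, then there is $k\in\{1,\dots,d\}$
such that $N_{k+1}\leq\Cen_Q(v)$ and $|\Cen_Q(v):N_{k+1}|\leq p^{2d+k}$.
\end{enumerate}
\end{thmABC}

\begin{rem}
The nilpotency class of $Q$ is at least $2^{d-1}$. So part~(1) equates the
Jordan forms of elements which lie at very different depths of the lower
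central series. It resembles the constant Jordan type condition of Carlson,
Friedlander and Pevtsova \cite{CaFrPe08}, but it concerns group elements
only, and the type may depend on~$j$.
\end{rem}

\subsection{Discussion of results and techniques}
The group $Q$ is generated by automorphisms
$$
  s_k\longmapsto s_k+h_k(s_1,\dots,s_{k-1})^p,\qquad 1\leq k\leq d,
$$
where the coefficients of the polynomials $h_k$ are indeterminates. We keep
these indeterminates as variables of a graded polynomial ring $R$, and $X$
consists of the polynomials of bounded degree. Triangular automorphisms are
a classical source of soluble groups; see, e.g., \cite{BaNeSo12}. Their
invariants and conjugacy classes in characteristic $p$ were studied by
Maubach \cite{Ma13}.

There are two ingredients in the proof of Theorem~\ref{thm:module}(1). The
first is geometric: the equations which say that a given element of $Q$
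fixes the origin cut out a set of the expected codimension, however
complicated the element is as a word in the generators. The second exploits
the $p$-th powers. They allow us to choose, for each element, co-ordinates
in which it acts as a translation by invariant polynomials. Here we use a
freeness property of symmetric powers which goes back to Almkvist and Fossum
\cite{AlFo78}. Together, the two ingredients show that $R$ is a direct sum
of shifted copies of a standard module, depending only on $j$. Part~(2) of
the theorem follows from a commutator calculation, which shows that the
successive layers of a subgroup of $Q$ grow geometrically once they have
rank greater than~$3$.

To prove Theorem~\ref{thm:main}, we extend $Q$ in two steps so that the
centraliser of every element outside $X$ becomes cyclic modulo $X$. The
second step uses the commutator form $ab^p-a^pb$, familiar from Higman's
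Suzuki $2$-groups \cite{Hi63}. As a result, the class sizes of $Q$ itself
never have to be computed. This has no counterpart for characters, since
$\cd(G/N)\subseteq\cd(G)$, and we make no claim about the conjecture on
character degrees.

Our results are lower bounds; we do not address the existence of an upper
bound for $\dl(G)$ in terms of $|\cs(G)|$. The hypothesis on $p$ is needed
to ensure that $Q$ has exponent $p$, and the quadratic term comes from
Theorem~\ref{thm:module}(2). This suggests two refinements.

\begin{qun}
Do groups as in Theorem~\ref{thm:main} exist for a fixed prime $p$ and all
$d$? Can the number of class sizes be reduced to $O(d)$?
\end{qun}

\subsection{Organisation and notation}
\subsubsection{Organisation of the paper}
Part~\ref{part:one} is devoted to Theorem~\ref{thm:module}. We define $Q$
and $X$ in Section~\ref{sec:group}, prove the dimension estimate in
Section~\ref{sec:words}, and establish the two assertions of the theorem in
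Sections~\ref{sec:jordan} and~\ref{sec:stabilisers}. In
Part~\ref{part:two} we deduce Theorem~\ref{thm:main}.

\subsubsection{Notation}
We fix $d\geq2$ and a prime $p>3^{d-1}$; in particular, $p$ is odd. An
algebraic closure of $\Fp$ is denoted by $K$. Groups act on the left, and
$[a,b]=aba^{-1}b^{-1}$. The derived series of a group $\Gamma$ is
$\Gamma=\Gamma^{(0)}\geq\Gamma^{(1)}\geq\cdots$. A \emph{cocycle} is a map
$c$ from a group to one of its modules satisfying $c(xx')=c(x)+x\,c(x')$.
On a free group there is exactly one cocycle with prescribed values on the
free generators. The empty set has infinite codimension.

\part{Generic triangular groups}\label{part:one}

\section{The group and its module}\label{sec:group}

\subsection{}\label{subsec:definition}
Let $s_1,s_2,\dots$ be indeterminates. Define the \emph{weight} of a
monomial additively by $\wt(s_i)=3^{i-1}$. For $k\in\N$, let $\mcM_k$ be the
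finite set of monomials of weight less than $3^{k-1}$. These involve only
$s_1,\dots,s_{k-1}$, and $\mcM_1=\{1\}$. For $m\in\N_0$, let $\iota_m$ be
the substitution which fixes $s_i$ for $i\leq m$ and replaces $s_i$ by
$s_{i+1}$ for $i>m$. The following properties are immediate.
\begin{enumerate}
\item[(M1)] Every divisor of a monomial in $\mcM_k$ lies in $\mcM_k$.
\item[(M2)] We have $s_k^2\in\mcM_{k+1}$ and $s_k\mcM_k\subseteq\mcM_{k+1}$.
\item[(M3)] We have $\iota_m(\mcM_k)\subseteq\mcM_{k+1}$ for every $m$.
\end{enumerate}

Let $R_0$ be the polynomial ring over $\Fp$ in indeterminates
$t_{i,k,\mu}$, where $1\leq i,k\leq d$ and $\mu\in\mcM_k$. Put
$R_k:=R_0[s_1,\dots,s_k]$ and $R:=R_d$. Let $F$ be the free group on
$y_1,\dots,y_d$. We let $F$ act on $R$ by $R_0$-algebra automorphisms via
\begin{equation}\label{equ:action}
  y_is_k=s_k+h_k(y_i)^p,\qquad\text{where}\quad
  h_k(y_i):=\sum_{\mu\in\mcM_k}t_{i,k,\mu}\,\mu\in R_{k-1}.
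\end{equation}
Each $R_k$ is $F$-stable. Extend $h_k$ to a cocycle $F\to R_{k-1}$. Then
\begin{equation}\label{equ:h}
  xs_k=s_k+h_k(x)^p\qquad\text{for all }x\in F,
\end{equation}
because $x\mapsto(x-1)s_k$ and $x\mapsto h_k(x)^p$ are cocycles which agree
on the generators.

We also need a grading of $R$, not to be confused with the weight. Put
$$
  w_k:=(3p)^{k-1},\qquad \deg s_k:=pw_k,\qquad
  \deg t_{i,k,\mu}:=w_k-\deg\mu .
$$
For $\mu\in\mcM_k$ we have $\deg\mu\leq p^{k-1}\wt(\mu)<w_k$, so all
variables have positive degree. The action of $F$ preserves the grading,
and $h_k$ takes its values in the homogeneous component of degree $w_k$.

Let $Q$ be the image of $F$ in the automorphism group of $R$, and put
\begin{equation}\label{equ:X}
  X:=\{v\in R\mid\deg v\leq(p^3+1)w_d\}.
\end{equation}
This is a finite $\Fp Q$-module. It contains $s_1,\dots,s_d$, so it is
faithful and $Q$ is finite.

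For $1\leq k\leq d+1$, let $N_k$ be the kernel of the action of $Q$ on
$R_{k-1}$. Thus $N_1=Q$ and $N_{d+1}=1$. We say that the elements of
$N_j\setminus N_{j+1}$, and their pre-images in $F$, have \emph{level}~$j$.
By \eqref{equ:h}, the cocycle $h_k$ factors through $Q$. Its restriction to
$N_k$ is a homomorphism into the additive group of $R_{k-1}$, with kernel
$N_{k+1}$.

\subsection{}
We record the basic properties of $Q$.

\begin{lem}\label{lem:exponent}
The group $Q$ has exponent $p$ and derived length $d$.
\end{lem}

\begin{proof}
For $n\in\N_0$, let $E_n$ be the $R_0$-span of the products
$s_{k_1}^{p^{e_1}}\cdots s_{k_l}^{p^{e_l}}$, with $l,e_1,\dots,e_l\in\N_0$
and repetitions allowed, for which $\sum_\nu3^{k_\nu-1}\leq n$. Put
$E_{-1}=0$. Then $E_nE_{n'}\subseteq E_{n+n'}$, and $E_n$ is closed under
taking $p$-th powers. Hence
$$
  (y_i-1)s_k^{p^e}=h_k(y_i)^{p^{e+1}}\in E_{3^{k-1}-1}.
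$$
It follows that each $y_i$, and thus all of $F$, stabilises every $E_n$ and
acts trivially on $E_n/E_{n-1}$. Since $s_k\in E_{3^{k-1}}$ and
$p>3^{d-1}$, we get $(x^p-1)s_k=(x-1)^ps_k=0$ for all $x\in F$ and
$k\leq d$. So $x^p$ acts trivially on $R$.

The factors $N_k/N_{k+1}$ are abelian, whence $\dl(Q)\leq d$. For the
reverse inequality, let $a_k$ and $b_k$ be the automorphisms of
$\Fp[s_1,\dots,s_d]$ given by
$$
  a_k\colon s_k\mapsto s_k+1\quad(k\geq1),\qquad
  b_k\colon s_k\mapsto s_k+s_{k-1}^{2p}\quad(k\geq2),
$$
all other variables being fixed. By (M2), we can specialise the
$t_{i,k,\mu}$ to $0$ and $1$ so that $y_1,\dots,y_d$ act as
$a_1,b_2,\dots,b_d$. The group $\Gamma$ generated by these automorphisms is
therefore a quotient of $Q$. As $(s+2)^{2p}-2(s+1)^{2p}+s^{2p}=2$ in
$\Fp[s]$, we have
$$
  [a_k,[a_k,b_{k+1}]]=a_{k+1}^2\qquad\text{for }k<d.
$$
If $a_k\in\Gamma^{(k-1)}$, then also $[a_k,b_{k+1}]\in\Gamma^{(k-1)}$, and
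so $a_{k+1}\in\Gamma^{(k)}$, because $p$ is odd. By induction,
$1\neq a_d\in\Gamma^{(d-1)}$.
\end{proof}

In particular, the series $N_1\geq\dots\geq N_{d+1}$ is strictly
decreasing. For $1\leq k\leq d$ and $m\in\N$, let $c_{k,m}\colon F\to R_k$
be the cocycle with $c_{k,m}(y_i)=s_k^mh_k(y_i)$. Its values are homogeneous
of degree $(mp+1)w_k$.

\begin{lem}\label{lem:cocycle}
For every $x\in F$, the polynomial $c_{k,m}(x)\in R_{k-1}[s_k]$ has degree
at most $m$ in $s_k$, and the coefficient of $s_k^m$ is $h_k(x)$.
\end{lem}

\begin{proof}
The elements of $R_k$ of degree at most $m$ in $s_k$ form an $F$-submodule.
On this submodule, extraction of the coefficient of $s_k^m$ is an
$F$-equivariant map to $R_{k-1}$. Its composite with $c_{k,m}$ is a cocycle
which agrees with $h_k$ on the generators.
\end{proof}

\section{A dimension estimate for word maps}\label{sec:words}

In this section we regard the polynomials $h_k(x)|_{s_1=\dots=s_d=0}\in R_0$
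as functions on the affine space over $K$ with co-ordinates $t_{i,k,\mu}$.

\begin{pro}\label{pro:codim}
Let $x\in F$ have level $j$. Then the common zero set of the polynomials
$h_k(x)|_{s_1=\dots=s_d=0}$, $j\leq k\leq d$, has codimension at least
$d-j+1$.
\end{pro}

We shall specialise the parameters one level at a time, and for this we need
arbitrarily many levels. For $m\in\N_0$, let $\mcA_m$ be the affine space of
all families $\rho=(\rho_{i,k})$, where $1\leq i\leq d$, $1\leq k\leq m$,
and $\rho_{i,k}$ is a $K$-linear combination of the monomials in $\mcM_k$.
Thus $\mcA_0$ consists of the empty family $\varnothing$, and $\mcA_d$ is
the space in the proposition. Each $\rho\in\mcA_m$ defines an action of $F$
on the $K$-algebra $K[s_1,\dots,s_m]$ by
$$
  y_is_k=s_k+\rho_{i,k}^{\,p}.
$$

Fix $x\in F$ of level $j$. Call $\rho\in\mcA_m$ \emph{moving} if, in this
action, one of $xs_1,\dots,xs_m$ has non-zero constant term. These constant
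terms are polynomial functions of $\rho$. An \emph{extension} of $\rho$ is
an element of some $\mcA_{m+n}$, $n\in\N_0$, whose entries with $k\leq m$
are those of $\rho$. Extensions of moving families are moving. Put
$$
  \delta(\rho):=\inf\{n\in\N_0\mid
  \rho\text{ has a moving extension in }\mcA_{m+n}\}.
$$

\begin{lem}\label{lem:delta}
We have $\delta(\varnothing)\leq j$. If $\rho^+\in\mcA_{m+1}$ is any
extension of $\rho\in\mcA_m$, then $\delta(\rho^+)\leq\delta(\rho)$.
\end{lem}

\begin{proof}
The polynomial $xs_j-s_j\in R$ is non-zero. Hence there exist
$\rho\in\mcA_j$ and $(\alpha_1,\dots,\alpha_j)\in K^j$ such that its
specialisation at $\rho$ does not vanish at this point. By (M1), the action
defined by $\rho$, written in the co-ordinates $s_k-\alpha_k$, is again
given by an element of $\mcA_j$. This element is moving, which proves the
first assertion.

For the second, let $\rho'\in\mcA_{m+n}$ be a moving extension of $\rho$.
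By (M3), we can define an extension $\rho''\in\mcA_{m+1+n}$ of $\rho^+$ by
$$
  \rho''_{i,k+1}:=\iota_m(\rho'_{i,k})\qquad\text{for }m<k\leq m+n.
$$
The map $\iota_m\colon K[s_1,\dots,s_{m+n}]\to K[s_1,\dots,s_{m+1+n}]$ is
equivariant for the actions defined by $\rho'$ and $\rho''$, and it
preserves constant terms. So $\rho''$ is moving, and $\delta(\rho^+)\leq n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:codim}]
For $m\in\N_0$ and $n\in\N$, put
$$
  \mcZ_{m,n}:=\{\rho\in\mcA_m\mid\delta(\rho)\geq n\}.
$$
A family $\rho$ lies in $\mcZ_{m,n}$ if and only if none of its extensions
in $\mcA_{m+n-1}$ is moving. Hence $\mcZ_{m,n}$ is Zariski closed. We claim
that
\begin{equation}\label{equ:codim}
  \codim(\mcZ_{m,n},\mcA_m)\geq m+n-j\qquad\text{for all }n\in\N,
\end{equation}
and argue by induction on $m$. Let $m=0$. If $n\leq j$ there is nothing to
prove, and if $n>j$ then $\mcZ_{0,n}$ is empty, by Lemma~\ref{lem:delta}.

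Assume \eqref{equ:codim} for $m$. By Lemma~\ref{lem:delta}, the linear
projection $\mcA_{m+1}\to\mcA_m$ maps $\mcZ_{m+1,n}$ into $\mcZ_{m,n}$. The
part of $\mcZ_{m+1,n}$ above $\mcZ_{m,n+1}$ has codimension at least
$m+n+1-j$, by induction. Now let
$\rho\in\mcZ_{m,n}\setminus\mcZ_{m,n+1}$. Then $\rho$ has a moving extension
in $\mcA_{m+n}$, whose projection $\rho^+$ to $\mcA_{m+1}$ satisfies
$\delta(\rho^+)\leq n-1$. Thus $\mcZ_{m+1,n}$ meets the fibre above $\rho$,
which is an affine space, in a proper closed subset. So the remaining part
of $\mcZ_{m+1,n}$ has codimension at least $(m+n-j)+1$. This proves
\eqref{equ:codim} for $m+1$.

Since $h_k(x)=0$ for $k<j$, equation \eqref{equ:h} shows that the zero set
in the proposition is $\mcZ_{d,1}$.
\end{proof}

\section{Jordan types}\label{sec:jordan}

In this section we prove Theorem~\ref{thm:module}(1).

\subsection{}
Let $C=\langle x\rangle$ be cyclic of order $p$, and put
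$\Tr:=1+x+\dots+x^{p-1}=(x-1)^{p-1}\in\Fp C$. Finite free $\Fp C$-modules
are projective and injective. Hence extensions of free modules by free
modules are free, and so are quotients of free modules by free submodules.
On a free module, the kernel of $\Tr$ is the image of $x-1$.

\begin{lem}\label{lem:frobenius}
Let $C$ act on a commutative $\Fp$-algebra, and let $h$ be an element of
this algebra with $\Tr h=0$. Then
$$
  h^p-\prod_{i=0}^{p-1}x^ih=(x-1)\beta
$$
for an element $\beta$ which is a form of degree $p$ in
$h,xh,\dots,x^{p-1}h$ with coefficients in~$\Fp$.
\end{lem}

\begin{proof}
For $1\leq n\leq p$, put $V_n:=\Fp C/(x-1)^n\Fp C$. We first recall why
\begin{equation}\label{equ:free}
  \Sym^mV_n\text{ is free whenever }p-n<m<p;
\end{equation}
cf.\ \cite{AlFo78}. For $n=p$, the group $C$ permutes the monomials of
degree $m$ in the standard basis of $V_p$ without fixed points. For $n<p$,
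the kernel of $V_{n+1}\to V_n$ is spanned by a fixed vector, and
multiplication by this vector gives an exact sequence
\begin{equation}\label{equ:exact}
  0\to\Sym^{m-1}V_{n+1}\to\Sym^mV_{n+1}\to\Sym^mV_n\to0 .
\end{equation}
So \eqref{equ:free} follows by descending induction on $n$.

Let $L$ be the kernel of $\Sym^pV_{p-1}\to\Sym^pV_1$. By \eqref{equ:exact},
it has a filtration with factors $\Sym^{p-1}V_n$, $2\leq n\leq p-1$. Hence
$L$ is free. Let $u\in V_{p-1}$ be the image of $1$, and put
$\eta:=u^p-\prod_{i=0}^{p-1}x^iu$. Then $\eta\in L$, and
$$
  \Tr\eta=(\Tr u)^p-p\prod_{i=0}^{p-1}x^iu=0 .
$$
Therefore $\eta\in(x-1)L$. As $\Tr h=0$, there is a $C$-equivariant algebra
homomorphism from $\Sym V_{p-1}$ to the given algebra which sends $u$ to
$h$. Applying it yields the lemma.
\end{proof}

\subsection{}
Theorem~\ref{thm:module}(1) is a consequence of the following result, since
$X$ is a sum of homogeneous components of $R$.

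\begin{pro}\label{pro:jordan}
Let $x\in Q$ have level $j$. The Jordan normal form of $x$ on each
homogeneous component of $R$ depends only on $j$ and on the degree of the
component.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:exponent}, the element $x$ has order $p$, and so
$\Tr h_k(x)=h_k(x^p)=0$. For $j\leq k\leq d$, apply
Lemma~\ref{lem:frobenius} to $h_k(x)$ to obtain $\beta_k\in R_{k-1}$, and
put
$$
  \gamma_k:=\prod_{i=0}^{p-1}x^ih_k(x),\qquad \sigma_k:=s_k-\beta_k .
$$
Both elements are homogeneous of degree $pw_k$. By \eqref{equ:h},
\begin{equation}\label{equ:normal}
  xs_k=s_k\quad(k<j),\qquad
  x\sigma_k=\sigma_k+\gamma_k,\quad x\gamma_k=\gamma_k\quad(k\geq j).
\end{equation}
The change of variables is triangular, so
\begin{equation}\label{equ:generators}
  R=R_0[s_1,\dots,s_{j-1},\sigma_j,\dots,\sigma_d].
\end{equation}

We claim that the $2d-j+1$ elements
\begin{equation}\label{equ:sequence}
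  s_1,\dots,s_{j-1},\quad\sigma_j,\dots,\sigma_d,\quad
  \gamma_j,\dots,\gamma_d
\end{equation}
form a regular sequence in $R$. Let $\xi\colon R\to K$ be a ring
homomorphism which annihilates all of them. By \eqref{equ:normal} and
\eqref{equ:generators}, we have $\xi\circ x=\xi$. For $k\geq j$ it follows
that $\xi(h_k(x))^p=\xi(\gamma_k)=0$. Thus $\xi$ annihilates every
$x^ih_k(x)$, hence $\beta_k$, and hence $s_k=\sigma_k+\beta_k$. So the zero
set of \eqref{equ:sequence} is contained in the set defined by
$$
  s_1=\dots=s_d=0,\qquad h_j(x)=\dots=h_d(x)=0 .
$$
By Proposition~\ref{pro:codim}, this set has codimension at least
$d+(d-j+1)$. In a positively graded polynomial ring over a field, $r$
homogeneous elements of positive degree whose zero set has codimension at
least $r$ form a regular sequence, since the ring is Cohen--Macaulay; see
\cite[Section~2.1]{BrHe93}. This proves the claim.

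Consequently the elements \eqref{equ:sequence} generate a polynomial
$\Fp$-subalgebra $U$ of $R$. Moreover, $R$ is a free $U$-module, and any
homogeneous lift of a basis of $R/I$ is a $U$-basis, where $I$ is the ideal
generated by \eqref{equ:sequence}. By \eqref{equ:generators}, the ring $R_0$
maps onto $R/I$. Choose a graded subspace $W\subseteq R_0$ which maps
isomorphically onto $R/I$. Multiplication is then an isomorphism
$$
  U\otimes_{\Fp}W\longrightarrow R
$$
of graded $\langle x\rangle$-modules, where $x$ acts trivially on $W$.

By \eqref{equ:normal}, the graded algebra $U$, together with the action of
$x$, is determined up to isomorphism by $j$. The Hilbert series of $W$ is
the quotient of those of $R$ and $U$, so it too is determined by $j$.
\end{proof}

\section{Stabilisers}\label{sec:stabilisers}

In this section we prove Theorem~\ref{thm:module}(2). For a subgroup
$S\leq Q$ and $1\leq k\leq d$, put
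$$
  n_k(S):=\dim_{\Fp}h_k(S\cap N_k),\qquad\text{so that}\quad
  |S\cap N_k:S\cap N_{k+1}|=p^{n_k(S)}.
$$

\begin{lem}\label{lem:growth}
For every $S\leq Q$ and $k<d$ we have $n_{k+1}(S)\geq2n_k(S)-3$.
\end{lem}

\begin{proof}
Using (M2), define an $\Fp$-algebra endomorphism $\pi$ of $R_k$ as follows.
It sends $t_{i,k+1,s_k\mu}$ to $t_{i,k,\mu}$ for $\mu\in\mcM_k$, it sends
the remaining variables of the form $t_{i,k+1,\nu}$ to $0$, and it fixes all
other variables. By \eqref{equ:action}, the map $\pi$ commutes with the
action of $F$ on $R_k$, and $\pi(h_{k+1}(y_i))=s_kh_k(y_i)$. Hence
$\pi\circ h_{k+1}$ is the cocycle $c:=c_{k,1}$.

Let $a,b\in S\cap N_k$. The commutator $[a,b]$ lies in $S\cap N_{k+1}$ and
acts trivially on $R_k$. Evaluating $c$ on $ab=[a,b]ba$, and using
Lemma~\ref{lem:cocycle} and \eqref{equ:h}, we find that
$$
  c([a,b])=(a-1)c(b)-(b-1)c(a)=h_k(a)^ph_k(b)-h_k(b)^ph_k(a).
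$$
So $n_{k+1}(S)$ is at least the dimension of the $\Fp$-span of the
polynomials $f^pg-g^pf$ with $f,g\in h_k(S\cap N_k)$.

We may assume that $n:=n_k(S)\geq2$. Fix a monomial order on $R$, and choose
a basis $f_1,\dots,f_n$ of $h_k(S\cap N_k)$ with leading monomials
$m_1<\dots<m_n$. For $i<l$, the leading monomial of $f_l^pf_i-f_i^pf_l$ is
$m_l^pm_i$. The chain
$$
  m_2^pm_1<m_3^pm_1<\dots<m_n^pm_1<m_n^pm_2<\dots<m_n^pm_{n-1}
$$
exhibits $2n-3$ distinct leading monomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:module}]
In view of Lemma~\ref{lem:exponent} and Proposition~\ref{pro:jordan}, only
part~(2) remains. Let $v\in X$ and suppose that $S:=\Cen_Q(v)\neq Q$. Then
$v\in R_k\setminus R_{k-1}$ for some $k\geq1$, and $N_{k+1}\leq S$. Write
$n_i:=n_i(S)$.

Regard $v=v(s_k)$ as a polynomial over the domain $R_{k-1}$, of degree
$e\geq1$, say. By \eqref{equ:X} and the inequality $3^{d-k}\leq p-1$,
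$$
  e\leq\frac{(p^3+1)w_d}{pw_k}=(p^3+1)\,3^{d-k}p^{d-k-1}<p^{d-k+3}.
$$
For $a\in S\cap N_k$ we have $v(s_k+h_k(a)^p)=v(s_k)$, so $h_k(a)^p$ is a
root of $v(s_k)-v(0)$. This gives $p^{n_k}$ distinct roots. Hence
$n_k\leq d-k+2$.

Lemma~\ref{lem:growth} states that $n_{i+1}-3\geq2(n_i-3)$. For $i\leq k$ we
deduce that $n_i-3\leq2^{i-k}(n_k-3)\leq2^{i-k}(d-k)$. Therefore
$$
  \log_p|S:N_{k+1}|=\sum_{i=1}^kn_i\leq3k+2(d-k)=2d+k. \qedhere
$$
\end{proof}

\part{Application to class sizes}\label{part:two}

\section{Groups with few class sizes}\label{sec:classes}

In this section we prove Theorem~\ref{thm:main}. We keep the group $Q$ and
the module $X$ of Section~\ref{subsec:definition}, and write $\overline x$
for the image in $Q$ of $x\in F$.

\subsection{Raising the orders of elements}
Consider the cocycle
$$
  z:=\sum_{k=1}^dc_{k,p-1}\colon F\longrightarrow R .
$$
Its $k$-th summand takes homogeneous values of degree $(p^2-p+1)w_k$, and
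these degrees are distinct. The map $x\mapsto(z(x),\overline x)$ is a
homomorphism from $F$ to the semidirect product $R\rtimes Q$, formed with
the additive group of $R$. Let $P$ be its image. The values of $z$ have
bounded degree, so $P$ is a finite $p$-group. Let $B$ be the kernel of the
projection of $P$ onto $Q$. We regard $B$ as an additive subgroup of $R$.

\begin{lem}\label{lem:orders}
Every element of $P\setminus B$ has order $p^2$, and its $p$-th power lies
in $B$.
\end{lem}

\begin{proof}
Let $x\in F$ have level $j$. Since $Q$ has exponent $p$ and $B$ is
elementary abelian, it suffices to show that $z(x^p)\neq0$. Put
$f:=h_j(x)^p\neq0$, and regard $c:=c_{j,p-1}(x)$ as a polynomial in $s_j$
over $R_{j-1}$. As $x$ fixes $R_{j-1}$ pointwise, the homogeneous component
of $z(x^p)$ of degree $(p^2-p+1)w_j$ is
$$
  c_{j,p-1}(x^p)=\sum_{i=0}^{p-1}x^ic=\sum_{i\in\Fp}c(s_j+if).
$$
The sum $\sum_{i\in\Fp}(s_j+if)^m$ equals $0$ for $0\leq m<p-1$, and
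$-f^{p-1}$ for $m=p-1$. By Lemma~\ref{lem:cocycle}, the component is
therefore $-f^{p-1}h_j(x)\neq0$.
\end{proof}

\subsection{Centralisers}
The group $Q$ acts entrywise on the group $\mathrm U_3(R)$ of upper
unitriangular $3\times3$ matrices over $R$. Let
$G\subseteq\mathrm U_3(R)\rtimes Q$ be the set of all elements
$$
  (v,a,g):=\left(\begin{pmatrix}1&a&v\\0&1&a^p\\0&0&1\end{pmatrix},\,g\right),
  \qquad\text{where }v\in X\text{ and }(a,g)\in P .
$$
They multiply according to the rule
\begin{equation}\label{equ:product}
  (v,a,g)(v',a',g')=\bigl(v+gv'+a\,(ga')^p,\;a+ga',\;gg'\bigr).
\end{equation}
The term $a(ga')^p$ has degree at most $(p+1)(p^2-p+1)w_d=(p^3+1)w_d$, so it
lies in $X$. Thus $G$ is a finite $p$-group. We identify $X$ with the
abelian normal subgroup $\{(v,0,1)\mid v\in X\}$. Then $G/X\cong P$, and
conjugation by $(v,a,g)$ acts on $X$ as $g$ does.

\begin{pro}\label{pro:centralisers}
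Let $u=(v,a,g)\in G\setminus X$.
\begin{enumerate}
\item If $g\neq1$, then $|\Cen_G(u)|=p^2\,|\Cen_X(g)|$.
\item If $g=1$, then $|\Cen_G(u)|\in\{p\,|X|,\,p^2|X|\}$.
\end{enumerate}
\end{pro}

\begin{proof}
Put $u_0:=u^p$ if $g\neq1$, and $u_0:=u$ otherwise. By
Lemma~\ref{lem:orders}, we have $u_0=(v_0,b,1)$ with $0\neq b\in B$. Let $H$
be the image of $\Cen_G(u)$ in $P$.

Let $b'\in H\cap B$. Then some element $(v',b',1)$ commutes with $u$, and
hence with $u_0$. By \eqref{equ:product}, this means that $b\,b'^p=b'b^p$.
So $(b'/b)^p=b'/b$ in the field of fractions of $R$, and $b'\in\Fp b$.

By Lemma~\ref{lem:orders}, all elements of order $p$ in $P$ lie in $B$. Thus
the non-trivial $p$-group $H$ has a unique subgroup of order $p$. As $p$ is
odd, $H$ is cyclic; see \cite[III.8.2]{Hu67}. Since $P$ has exponent $p^2$,
the order of $H$ is $p$ or $p^2$. It is $p^2$ if $g\neq1$, because
$(a,g)\in H$. The proposition follows, since
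$\Cen_G(u)\cap X=\Cen_X(g)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The group $Q$ is a quotient of $G$, so $\dl(G)\geq d$. We count the class
sizes of the elements $u=(v,a,g)$ of $G$ in three cases.

If $g\neq1$, then Proposition~\ref{pro:centralisers}(1) and
Theorem~\ref{thm:module}(1) show that the class size of $u$ depends only on
the level of $g$. This gives at most $d$ values.

If $g=1$ and $a\neq0$, then Proposition~\ref{pro:centralisers}(2) gives at
most $2$ values.

If $u=v\in X$, then its class size is $|Q:\Cen_Q(v)|$. By
Theorem~\ref{thm:module}(2), this is either $1$ or of the form
$|Q:N_{k+1}|\,p^{-e}$ with $1\leq k\leq d$ and $0\leq e\leq2d+k$.

Altogether we obtain
$$
  |\cs(G)|\leq d+2+1+\sum_{k=1}^d(2d+k+1)=\frac{5d^2+5d+6}{2},
$$
which is at most $5d^2$ for $d\geq2$. \qed

\end{document}
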